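\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title{The Phase Diagram of Attracting Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
In the Attracting Random Walks model, $n$ particles move on a fixed graph and favor crowded vertices with strength $\beta$. Gaudio and Polyanskiy proved fast mixing for small $\beta\ge0$ and slow mixing for large $\beta$. We determine the order of the mixing time on every connected graph and for all but finitely many real $\beta$. It is $\Theta(n\log n)$ if an explicit free energy has one local minimum, and $\exp(\Theta(n))$ if it has several. Mixing is fast on every graph for all $\beta<2$. The constant $2$ is optimal, and the case $\beta<0$ proves the conjecture of Gaudio and Polyanskiy on Repelling Random Walks. We also show that a single critical value need not exist: on some trees, increasing the attraction turns slow mixing into fast mixing. A single critical value does exist for all large graphs that satisfy a bound on the maximum degree, and our bound is asymptotically sharp.

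\section{Introduction}
The Attracting Random Walks (ARW) model of Gaudio and Polyanskiy \cite{GP} describes how wealth concentrates in a network. Particles move one at a time along the edges of a graph, and a parameter $\beta$ measures their preference for vertices that already hold many particles. The chain is in general not reversible, and no formula for its stationary distribution is known.

The main result of \cite{GP} is that each graph has constants $\beta_-,\beta_+>0$ such that the mixing time is $O(n\log n)$ for $0\le\beta<\beta_-$ and $\exp(\Omega(n))$ for $\beta>\beta_+$. That work leaves open what happens in between, and whether one can take $\beta_-=\beta_+$. It also conjectures polynomial mixing on every graph for all $\beta<0$, and proves this for $\beta=-\infty$ and for the complete graph on $k$ vertices when $-k/10<\beta\le0$.

This paper resolves these questions. The starting point is that the mean-field limit of the chain is a gradient flow, although the chain is not reversible. Slow mixing occurs exactly when the potential of this flow has at least two local minima. A transcendence theorem of Ax shows that degenerate critical points occur only at isolated values of $\beta$. By counting local minima we then show that $\beta_-=\beta_+$ is impossible for some graphs, and we find the degree condition under which it holds for large graphs.

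Section \ref{sec:model} defines the model, states the results and relates them to earlier work. Section \ref{sec:general} proves the criterion for fast and slow mixing. Section \ref{sec:threshold} studies the existence of a single threshold. Section \ref{sec:repel} treats $\beta<2$, with one computation left to the appendix.

\section{The Model}\label{sec:model}
\subsection{Definitions and Main Results}
Let $\G=(\mathcal V,\mathcal E)$ be a connected simple graph with $k\ge2$ vertices and maximum degree $\Delta$. Set $A_{ij}=1$ if $i\sim j$ or $i=j$, and $A_{ij}=0$ otherwise. Let
\[M\triangleq\sum_{i,j}A_{ij}=k+2|\mathcal E|.\]
We record a configuration of $n$ particles by its vector of proportions $x$, which lies in the probability simplex $\Sigma\subset\R^k$. In one step, the chain $X_t$ moves from $x$ to $x+(e_j-e_i)/n$ with probability
\begin{equation}\label{eq:kernel}
p^n_{ij}(x)=x_i\,\frac{A_{ij}\exp(\beta x_j-\beta\delta_{ij}/n)}{\sum_lA_{il}\exp(\beta x_l-\beta\delta_{il}/n)},
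\end{equation}
where the terms with $i=j$ together give the holding probability. Let $P$ be the transition matrix, and let $\tmix$ be the worst-case mixing time at total variation distance $1/4$. Asymptotics in $n$ are taken with $\G$ and $\beta$ fixed.

For $y\in\R^k$, define
\[Z(y)\triangleq\sum_{i,j}A_{ij}e^{y_i+y_j},\qquad F\triangleq\tfrac12\log Z,\qquad m\triangleq\nabla F,\qquad\Gamma\triangleq\nabla^2F,\]
and let $\lambda(y)$ be the largest eigenvalue of $\Gamma(y)$. For $\beta>0$, the \emph{free energy} is
\[\Phi_\beta(y)\triangleq\frac{|y|^2}{2\beta}-F(y).\]

\begin{definition}
A point $x\in\Sigma$ is an \emph{equilibrium} if $x=m(\beta x)$. It is \emph{stable}, \emph{marginal} or \emph{unstable} if $\beta\lambda(\beta x)$ is less than, equal to or greater than $1$, respectively. It is \emph{semistable} if it is not unstable. For $\beta>0$, a \emph{phase} is a point $x$ such that $\beta x$ is a local minimizer of $\Phi_\beta$. For $\beta\le0$, every equilibrium is called a phase.
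\end{definition}
Every stable equilibrium is a phase, and every phase is a semistable equilibrium. We will see that a phase always exists. Our first result describes the mixing time on an arbitrary graph.

\begin{theorem}\label{thm:main}
Fix $\G$ and $\beta\in\R$.
\begin{enumerate}
\item[(a)] If there are at least two phases, then $\tmix=\exp(\Theta(n))$.
\item[(b)] If there is exactly one phase and no marginal equilibrium, then $\tmix=\Theta(n\log n)$.
\item[(c)] If there is exactly one phase, then $\tmix=\exp(o(n))$.
\end{enumerate}
Moreover, there is a finite set $\mathcal B(\G)$ such that on each connected component of $\R\setminus\mathcal B(\G)$, either the hypothesis of (a) holds throughout or the hypothesis of (b) holds throughout.
\end{theorem}

The next result gives the best lower bound on $\beta_-$ that is valid for all graphs, and contains Conjecture 1 of \cite{GP}.

\begin{theorem}\label{thm:two}
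For every $\G$ and every $\beta\in(-\infty,2)$, we have $\tmix=\Theta(n\log n)$. If $\G$ is a single edge and $\beta>2$, then $\tmix=\exp(\Theta(n))$.
\end{theorem}

Finally, we address the question of whether $\beta_-=\beta_+$.

\begin{theorem}\label{thm:single}
For every $\epsilon>0$ there is $M_0$ with the following property. If $M\ge M_0$ and
\[\Delta\le\Big(\frac2e-\epsilon\Big)\frac{M}{\log M},\]
then there is $\beta_c$ such that $\tmix=\Theta(n\log n)$ for all $\beta<\beta_c$ and $\tmix=\exp(\Theta(n))$ for all $\beta>\beta_c$. Furthermore, $\hat\beta\le\beta_c\le(1+\epsilon)\hat\beta$, where $\hat\beta\triangleq\min\{\frac12\log M,\,2\log(M/\Delta)\}$.
\end{theorem}

\begin{theorem}\label{thm:reentrant}
For every $\epsilon>0$ there are arbitrarily large trees with $\Delta\le(\frac2e+\epsilon)M/\log M$, and values $0<\beta_1<\beta_2$ depending on the tree, such that $\tmix=\exp(\Theta(n))$ at $\beta_1$ and $\tmix=\Theta(n\log n)$ at $\beta_2$.
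\end{theorem}

As $\beta$ grows, mixing on these trees is therefore fast, then slow, then fast again, and eventually slow. Theorem \ref{thm:single} covers all but finitely many regular graphs, since these have $\Delta\le\sqrt M$.

\subsection{Connection to the Potts Model and Earlier Work}
On the complete graph, the ARW chain is the proportions chain of the Curie--Weiss Potts model. Cuff et al.\ \cite{Cuff} showed that this model has a single threshold between $\Theta(n\log n)$ and exponential mixing. The case $k=2$ is the Curie--Weiss Ising model \cite{LLP}, so the second statement of Theorem \ref{thm:two} is known. On the complete graph, the potential $V$ introduced below is the usual $\sum_ix_i\log x_i-\beta|x|^2/2$.

Lyapunov functions for nonlinear Markov chains were constructed by Budhiraja, Dupuis, Fischer and Ramanan \cite{BDFR} and by Bena\"im \cite{Benaim}. They work with the ratio of $x$ to the invariant law of the frozen chain, whereas we use the Legendre transform of $F$. The relation between $V$ and $\Phi_\beta$ is an instance of Toland's duality \cite{Toland}. The fluid limit is due to Kurtz \cite{Kurtz}. Barbour, Brightwell and Luczak \cite{BBL} proved cutoff for density dependent chains inside the basin of a stable fixed point, and our coupling near a phase is a simple version of theirs. Measuring the distance to a center-stable manifold in order to escape an unstable point is an idea of Pemantle \cite{Pemantle}.

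\section{Mixing Time on General Graphs}\label{sec:general}
In this section we prove Theorem \ref{thm:main}. We first analyze the mean-field flow, and then turn to slow and fast mixing. Constants $c,C>0$ do not depend on $n$, and $n$ is assumed large.

We use the standard facts \cite{LP} that $\bar d(t)\triangleq\max_{x,x'}\|P^t(x,\cdot)-P^t(x',\cdot)\|_{\mathrm{TV}}$ is submultiplicative, and that the worst-case distance to stationarity lies between $\bar d(t)/2$ and $\bar d(t)$. In particular, $\bar d(t)\le1-\alpha$ implies $\tmix=O(t/\alpha)$.

\subsection{The Mean-Field Flow}
Let $(I,J)$ have law $\mu_y(i,j)\triangleq A_{ij}e^{y_i+y_j}/Z(y)$, and let $N\triangleq e_I+e_J$. Then $m=\frac12\E N$ is the marginal of $\mu_y$, and $\Gamma=\frac12\operatorname{Cov}(N)$. Thus
\begin{equation}\label{eq:Gamma}
\Gamma_{ij}=m_i\delta_{ij}+\mu_y(i,j)-2m_im_j,\qquad\sum_j\Gamma_{ij}=0,\qquad\sum_j|\Gamma_{ij}|\le4m_i.
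\end{equation}
Let $H\triangleq\{v:\sum_iv_i=0\}$. Every pair $(i,i)$ has positive mass, so $\Gamma$ is positive definite on $H$ and $F(y)\ge\max_iy_i$. Hence for $x$ in the relative interior $\Sigma^\circ$, the function $F(y)-x\cdot y$ is strictly convex and coercive on $H$. Its minimizer $\theta(x)$ is smooth in $x$ and satisfies $m(\theta(x))=x$. Define
\[V(x)\triangleq\max_y\,\{x\cdot y-F(y)\}-\frac\beta2|x|^2,\qquad x\in\Sigma^\circ.\]
The gradient $\nabla V(x)$ is the projection of $\theta(x)-\beta x$ onto $H$, so the critical points of $V$ are the equilibria. At an equilibrium, $\nabla^2V=\Gamma(\beta x)^{-1}-\beta\,\mathrm{Id}$ on $H$.

Let $Q_y(i,j)\triangleq A_{ij}e^{y_j}/\sum_lA_{il}e^{y_l}$. Since $\mu_y(i,j)=m_i(y)Q_y(i,j)$ is symmetric, $m(y)$ is the stationary law of $Q_y$. By \eqref{eq:kernel}, the drift $b_n(x)\triangleq n\,\E_x[X_1-x]$ is within $O(1/n)$, in $C^1(\Sigma)$, of
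\[b(x)\triangleq xQ_{\beta x}-x.\]
The zeros of $b$ are the equilibria. Let $\varphi_s$ be the flow of $\dot x=b(x)$.

With $p\triangleq e^{-2|\beta|}/k$, we have $p^n_{ij}(x)\ge px_i$ and $Q_{\beta x}(i,j)\ge p$ whenever $A_{ij}=1$. Now $\varphi_s(x)$ is the law of a time-inhomogeneous walk that takes steps at rate one. Conditioning on exactly $k$ steps in the last unit of time shows that
\begin{equation}\label{eq:interior}
\varphi_s(\Sigma)\subset\Sigma(2\kappa)\quad\text{for }s\ge1,
\end{equation}
where $\Sigma(a)\triangleq\{x\in\Sigma:\min_ix_i\ge a\}$ and $2\kappa\triangleq p^k/(e\,k!)$. The following four lemmas are used throughout.

\begin{lemma}[Gradient structure]\label{lem:gradient}
There is a smooth family of symmetric positive definite operators $\Lambda(x)$ on $H$ such that $b=-\Lambda\nabla V$ on $\Sigma^\circ$. The phases are exactly the local minimizers of $V$.
\end{lemma}

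\begin{lemma}[Finiteness]\label{lem:finite}
For each $\beta$ there are finitely many equilibria. Each bounded interval contains only finitely many $\beta$ that have a marginal equilibrium.
\end{lemma}

\begin{lemma}[Fluid limit]\label{lem:fluid}
There is a Lipschitz constant $L$ for $b$ such that, for all states $x$ and all $s,\eta>0$,
\[\P_x\Big(\max_{t\le sn}|X_t-\varphi_{t/n}(x)|>e^{Ls}(\eta+Ls/n)\Big)\le2k\exp\Big(-\frac{\eta^2n}{8ks}\Big).\]
\end{lemma}

\begin{lemma}[Steering]\label{lem:steer}
If $x,x'\in\Sigma(\kappa)$ are states and $t\ge kn|x-x'|_1$, then $P^t(x,x')\ge(\kappa p)^t$.
\end{lemma}

By Lemma \ref{lem:gradient}, $V$ strictly decreases along nonconstant trajectories. Together with \eqref{eq:interior} and Lemma \ref{lem:finite}, this shows that every trajectory converges to an equilibrium. It also shows that $V$ attains its global minimum, so a phase exists.

At an equilibrium, $Db=-\Lambda\nabla^2V$ is self-adjoint for the inner product $\langle v,v'\rangle\triangleq v\cdot\Lambda^{-1}v'$. All of its eigenvalues are negative if the equilibrium is stable, and at least one is positive if the equilibrium is unstable.

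\begin{proof}[Proof of Lemma \ref{lem:gradient}]
For $x\in\Sigma^\circ$, let $G_x(y)\triangleq\sum_ix_i\log\sum_jA_{ij}e^{y_j}$, so that $\nabla G_x(y)=xQ_y$. The quadratic form of $\nabla^2G_x(y)$ is
\[v\mapsto\sum_ix_i\operatorname{Var}_{j\sim Q_y(i,\cdot)}(v_j).\]
Since $\G$ is connected, it vanishes only on constant vectors. Write $\theta=\theta(x)$. Then $x=m(\theta)$ is stationary for $Q_\theta$, and hence
\[b(x)=\nabla G_x(\beta x)-\nabla G_x(\theta)=\Big(\int_0^1\nabla^2G_x\big(\theta+s(\beta x-\theta)\big)\,ds\Big)(\beta x-\theta).\]
We take $\Lambda(x)$ to be the integral.

If $\beta\le0$, then $V$ is strictly convex, and the second claim is clear. If $\beta>0$, the definition of $V$ gives, with $x'=m(\beta x)$,
\begin{equation}\label{eq:dual}
V(x')+\frac\beta2|x-x'|^2=\Phi_\beta(\beta x)\le V(x).
\end{equation}
At an equilibrium $x'=x$, so equality holds. As $x'$ is continuous in $x$, the functions $V(x)$ and $\Phi_\beta(\beta x)$ have the same local minimizers in $\Sigma^\circ$. Finally, if $\sum_iy_i=\beta$, then $\Phi_\beta(y+a\mathbf 1)=\Phi_\beta(y)+ka^2/(2\beta)$. Local minimality of $\Phi_\beta$ within this hyperplane is thus equivalent to local minimality in $\R^k$.
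\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
We use the following theorem of Ax \cite{Ax}. If $f_1,\dots,f_d$, with $d\ge1$, are power series in one variable that vanish at $0$ and are linearly independent over $\mathbb Q$, then $\mathbb C(f_1,\dots,f_d,e^{f_1},\dots,e^{f_d})$ has transcendence degree at least $d+1$ over $\mathbb C$.

Consider the equation $x=m(\beta x)$ in the unknowns $(\beta,x)$, together with one of the two conditions
\[\beta=\beta_0\qquad\text{or}\qquad\det\big(\mathrm{Id}-\beta\,\Gamma(\beta x)\big)=0.\]
By compactness, it suffices to show that in both cases every real solution is isolated. The equations extend holomorphically to a neighborhood of a real solution. If that solution is not isolated, the complex solution set has a regular point of positive dimension. It therefore contains a nonconstant holomorphic disc $s\mapsto(\beta(s),x(s))$.

Let $y=\beta x$ and $f_i(s)=y_i(s)-y_1(s)-y_i(0)+y_1(0)$. Let $d$ be the dimension of the $\mathbb Q$-span of the $f_i$. The field $\mathbb K=\mathbb C(e^{f_1},\dots,e^{f_k})$ has transcendence degree at most $d$. The entries of $m(y)$ and $\Gamma(y)$ are rational functions of the ratios $e^{y_i-y_1}$, so they lie in $\mathbb K$. In particular, each $x_i$ lies in $\mathbb K$.

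In both cases $\beta$ is algebraic over $\mathbb K$, because the determinant is a polynomial in $\beta$ over $\mathbb K$ with constant term $1$. Hence each $f_i=\beta(x_i-x_1)-\text{const}$ is algebraic over $\mathbb K$. Ax's theorem, applied to a basis chosen among the $f_i$, forces $d=0$. Then $\mathbb K=\mathbb C$, so $x$ and $\beta$ are constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fluid}]
We have $X_t=x+\frac1n\sum_{r<t}b(X_r)+Y_t+O(t/n^2)$, where $Y$ is a martingale whose increments are at most $2/n$ in each coordinate. The maximal Azuma inequality bounds the probability that $\max_{t\le sn}|Y_t|>\eta$ by the stated quantity. On the complementary event, apply the discrete Gr\"onwall inequality, with $L$ large enough to absorb the error terms.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:steer}]
Carry the surplus particles one at a time along shortest paths to vertices with a deficit, and then hold. All intermediate states lie in $\Sigma(\kappa)$, so each step has probability at least $\kappa p$.
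\end{proof}

\subsection{Slow Mixing}
Each phase traps the chain for an exponential time, so two phases prevent mixing. We also give an explicit range of $\beta$ in which two phases exist. Let $\beta^*>3$ be the solution of
\[\beta^*-\log\beta^*=\tfrac12\log M+3.\]

\begin{lemma}\label{lem:trap}
Let $B$ be a neighborhood of a phase $x^*$. There are a neighborhood $U\subset B$ of $x^*$ and $c>0$ such that every trajectory started in $U$ converges to $x^*$, and the chain started in $U$ stays in $B$ for $e^{cn}$ steps with probability at least $1-e^{-cn}$.
\end{lemma}

\begin{lemma}\label{lem:invariant}
Let $\beta>0$. Suppose that the map $T(y)\triangleq\beta m(y)$ sends a nonempty compact subset $K$ of the hyperplane $\{\sum_iy_i=\beta\}$ into the interior of $K$ relative to that hyperplane. Then $K$ contains $\beta x$ for some phase $x$.
\end{lemma}

\begin{lemma}\label{lem:large}
For $\beta\ge\beta^*$ there are at least two phases $x$ with $\max_i\beta x_i\ge\beta-1$.
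\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Apply Lemma \ref{lem:trap} to disjoint neighborhoods of two phases. This gives $\bar d(t)\ge1-2e^{-cn}$ for $t\le e^{cn}$, and so $\tmix\ge e^{cn}$.

For the upper bound, take a spanning tree rooted at vertex $1$, and empty each other vertex into its parent, working from the leaves inward. A vertex with $a$ particles is emptied in $a$ steps with probability at least $p^aa!/n^a\ge(p/e)^n$. The holding probability is at least $p$. Thus $P^{kn}(x,e_1)\ge e^{-Cn}$ for all $x$, and $\tmix\le e^{O(n)}$.
\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{lem:trap}]
By Lemma \ref{lem:finite}, $x^*$ is a strict local minimizer of $V$. Choose a closed ball $B'\subset B\cap\Sigma^\circ$ around $x^*$ that contains no other equilibrium and on which $x^*$ is the unique minimizer. Let $U=\{x\in B':V(x)\le a\}$, where $V(x^*)<a<\min_{\partial B'}V$.

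The set $U$ is forward invariant, all trajectories in it converge to $x^*$, and $\varphi_1(U)$ is a compact subset of its interior. By Lemma \ref{lem:fluid}, the chain started in $U$ stays in $B'$ for $n$ steps and ends in $U$, except with probability $e^{-c'n}$. A union bound over blocks of $n$ steps finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:invariant}]
Convexity of $F$ gives $\Phi_\beta(T(y))\le\Phi_\beta(y)-|T(y)-y|^2/(2\beta)$. A minimizer of $\Phi_\beta$ over $K$ is therefore fixed by $T$, and so lies in the interior of $K$. It is a local minimizer within the hyperplane, and hence in $\R^k$, as in the proof of Lemma \ref{lem:gradient}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
At least two vertices have degree at most $\sqrt M$. Otherwise we would have $k-1>\sqrt M$ and $M>(k-1)\sqrt M$, which is impossible. For such a vertex $h$, let
\[K_h=\Big\{y\ge0:\sum_iy_i=\beta,\ y_h\ge\beta-1\Big\}.\]
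These sets are disjoint. On $K_h$ we have $Z\ge e^{2y_h}$, and $y_j\le1$ for $j\ne h$. With $\xi=e^2\sqrt M e^{-\beta}\le1/(e\beta)$, we get
\[1-m_h\le e\deg(h)e^{-y_h}+e^2Me^{-2y_h}\le\xi+\xi^2<1/\beta.\]
Hence Lemma \ref{lem:invariant} applies to $K_h$.
\end{proof}

\subsection{Fast Mixing}
The proof has two stages. The chain first reaches a neighborhood of the phase, escaping any unstable equilibria on the way. Two copies of the chain are then coupled inside that neighborhood. Write $\mathcal Lf(x)\triangleq n\,\E_x[f(X_1)-f(x)]$.

\begin{lemma}\label{lem:saddle}
Let $z$ be an unstable equilibrium. On some fixed neighborhood of $z$ there are functions $f_z$, depending on $n$, with $|f_z|\le C\log n$ and $\mathcal Lf_z\le-c$.
\end{lemma}

\begin{lemma}\label{lem:hit}
Suppose that all equilibria other than $x^*$ are unstable, and let $U$ be a neighborhood of $x^*$. From any state, the chain visits $U$ within $Cn\log n$ steps with probability at least $4/5$.
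\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The phase $x^*$ is stable, and all other equilibria are unstable. We use the inner product $\langle\cdot,\cdot\rangle$ at $x^*$ and its norm $\|\cdot\|$. There are $\gamma>0$ and a ball $B\subset\Sigma(\kappa)$ around $x^*$ such that
\[\langle x-x',b_n(x)-b_n(x')\rangle\le-\gamma\|x-x'\|^2\qquad\text{for }x,x'\in B.\]
By Lemmas \ref{lem:trap} and \ref{lem:hit}, there is $t_1=O(n\log n)$ such that, from any state, the chain lies in $B$ at all times in $[t_1,n^2]$ with probability at least $3/4$.

Run two copies $X,X'$ from arbitrary states, coupling their moves $(i,j)$ maximally at each step. Let $D_t=n(X_t-X'_t)$. The increments of $D$ are bounded. They have conditional mean $b_n(X_t)-b_n(X'_t)$, and they are nonzero with probability at most $C\|D_t\|/n$. When both copies are in $B$, it follows that
\[\E\big[\|D_{t+1}\|^2\mid X_t,X'_t\big]\le\Big(1-\frac{2\gamma}n\Big)\|D_t\|^2+\frac Cn\|D_t\|\le\Big(1-\frac\gamma n\Big)\|D_t\|^2+\frac{C'}n.\]
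Let $t_2=t_1+\lceil2\gamma^{-1}n\log n\rceil$, and let $E$ be the event that both copies lie in $B$ throughout $[t_1,t_2]$. Then $\P(E)\ge1/2$. Iterating the display gives $\E[\|D_{t_2}\|^2\mathbf 1_E]=O(1)$. Hence there is an integer $a$, independent of $n$, such that with probability at least $1/4$ the event $E$ occurs and $|D_{t_2}|_1\le a$.

On this event, Lemma \ref{lem:steer} shows that each copy moves to $X'_{t_2}$ in $ka$ further steps with probability at least $(\kappa p)^{ka}$. Therefore $\bar d(t_2+ka)\le1-c$, and $\tmix=O(n\log n)$.

For the lower bound, start the chain at $e_1$ and at $e_2$, and take $s=(\log n)/(10L)$. Up to time $s$, the two trajectories of the flow remain at distance at least $e^{-Ls}=n^{-1/10}$. By Lemma \ref{lem:fluid} with $\eta=n^{-1/3}$, each chain stays within $2n^{-7/30}$ of its trajectory with probability $1-o(1)$. Thus $\bar d(\lfloor sn\rfloor)\to1$.
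\end{proof}

We turn to the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:saddle}]
Use the inner product $\langle\cdot,\cdot\rangle$ at $z$. Split $H=H_u\oplus H_{cs}$ according to the positive and nonpositive eigenvalues of $Db(z)$, so that $H_u\ne\{0\}$. The center-stable manifold theorem \cite{Kelley} provides a $C^2$ map $g$ from a neighborhood of $0$ in $H_{cs}$ to $H_u$, with $g(0)=0$ and $Dg(0)=0$, such that $b$ is tangent to the graph of $g$ translated to $z$. Set $\xi(z+v)=v_u-g(v_{cs})$.

The $C^1$ function $D\xi(x)b(x)$ vanishes where $\xi=0$. In the coordinates $(\xi,v_{cs})$, its $\xi$-derivative at $z$ is the restriction of $Db(z)$ to $H_u$. Hence $\langle\xi,D\xi\,b\rangle\ge\gamma\|\xi\|^2$ near $z$, for some $\gamma>0$.

The increment $\zeta=n(\xi(X_1)-\xi(x))$ is bounded, and $\E_x\zeta=D\xi\,b+O(1/n)$. The vectors $e_j-e_i$ with $i\sim j$ span $H$, and each of the corresponding moves has probability at least $\kappa p$. So $\E_x\|\zeta\|^2\ge\sigma$ near $z$, for some $\sigma>0$.

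Let $W=\|\xi\|^2+a/n$ for a constant $a$, and let $f_z=-\log W$. In one step, $W$ changes by $2\langle\xi,\zeta\rangle/n+\|\zeta\|^2/n^2=O(n^{-1/2})W$. Using $-\log(1+r)\le-r+r^2$ for $|r|\le1/2$, we obtain
\[\mathcal Lf_z\le-\frac{2\gamma\|\xi\|^2+(\sigma-C\|\xi\|)/n}{W}+C\,\frac{\|\xi\|^2/n+n^{-3}}{W^2},\]
with $C$ independent of $a$. Choose $a\ge C/\gamma$, and shrink the neighborhood so that $C\|\xi\|\le\sigma/4$. Since $W\ge a/n$, the right side is at most
\[-\frac{\gamma\|\xi\|^2+\sigma/(2n)}{W}\le-\min\Big\{\gamma,\frac{\sigma}{2a}\Big\}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hit}]
For each equilibrium $z\ne x^*$, take a smooth function $0\le\chi_z\le1$ that equals $1$ near $z$ and is supported in the neighborhood of Lemma \ref{lem:saddle}. Choose the supports to be disjoint, and let $O_z$ be an open ball around $z$ whose closure lies in the interior of $\{\chi_z=1\}$.

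We have $\mathcal L(\chi_zf_z)\le-c$ on $O_z$, while $\mathcal L(\chi_zf_z)=0$ on the other balls. Everywhere,
\[\mathcal L(\chi_zf_z)(x)=\chi_z(x)\mathcal Lf_z(x)+n\,\E_x\big[(\chi_z(X_1)-\chi_z(x))f_z(X_1)\big]\le C\log n.\]
On $\Sigma(\kappa)$, Lemma \ref{lem:gradient} gives $\mathcal LV=-\nabla V\cdot\Lambda\nabla V+O(1/n)$. This is at most $C/n$, and it is at most $-c'$ outside $U\cup\bigcup_zO_z$. Consequently, for a large constant $a$, the function
\[f=a(\log n)V+\sum_z\chi_zf_z\]
satisfies $\mathcal Lf\le-c/2$ on $\Sigma(\kappa)\setminus U$, and $|f|=O(\log n)$ on $\Sigma(\kappa/2)$. By optional stopping, the expected time to exit $\Sigma(\kappa)\setminus U$ is $O(n\log n)$.

Finally, apply \eqref{eq:interior} and Lemma \ref{lem:fluid} to every window of $n$ steps. With probability $1-o(1)$, the chain lies in $\Sigma(\kappa)$ at all times in $[n,n^2]$. The claim follows from Markov's inequality for the first exit after time $n$.
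\end{proof}

\subsection{The Exceptional Values}
\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Let $x^*$ be the phase and fix $\eta>0$. By Lemma \ref{lem:steer}, there is a small ball $B$ around $x^*$ such that any two states of $B$ are joined, in a common number $O(n)$ of steps, with probability at least $e^{-\eta n}$. Take $U\subset B$ from Lemma \ref{lem:trap}.

Call $x\in\Sigma$ \emph{good} if for every $\epsilon>0$ there are a neighborhood $O$ of $x$ and $s<\infty$ such that, for large $n$, the chain started anywhere in $O$ visits $U$ within $sn$ steps with probability at least $e^{-\epsilon n}$. The point $x^*$ is good. By Lemma \ref{lem:fluid}, so is every point whose trajectory converges to a good equilibrium.

Suppose that some equilibrium is not good, and let $z$ be one with the least value of $V$. Since $z$ is not a phase, there are points $x'$ arbitrarily close to $z$ with $V(x')<V(z)$. These flow to lower equilibria, so they are good. Choose $x'$ close enough to $z$. By Lemma \ref{lem:steer}, the chain then passes from a small neighborhood of $z$ into any given neighborhood of $x'$, in $O(n)$ steps, with probability at least $e^{-\epsilon n/2}$. Thus $z$ is good, a contradiction.

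All points are therefore good. By compactness and Lemma \ref{lem:trap}, there is $s$ such that $\P_x(X_{\lceil sn\rceil}\in B)\ge e^{-\eta n}/2$ for all $x$. Hence $\bar d(t)\le1-e^{-2\eta n}/2$ for some $t=O(n)$. Since $\eta$ was arbitrary, $\tmix=\exp(o(n))$.
\end{proof}

\begin{proof}[Proof of the last statement of Theorem \ref{thm:main}]
Let $\mathcal B(\G)$ consist of $\beta^*$ and all $\beta<\beta^*$ that have a marginal equilibrium. Such $\beta$ are positive, so this set is finite by Lemma \ref{lem:finite}. Lemma \ref{lem:large} handles $\beta>\beta^*$.

Let $\beta_0<\beta^*$ lie outside $\mathcal B(\G)$. The pairs $(\beta,x)$ with $x$ a semistable equilibrium form a closed set. At $\beta_0$ every such $x$ is stable, so it continues uniquely and remains stable by the implicit function theorem. The number of phases is therefore constant near $\beta_0$.
\end{proof}

\section{Existence of a Single Threshold}\label{sec:threshold}
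We now count phases on large graphs. Throughout this section $\beta>0$, and we identify an equilibrium $x$ with the point $y=\beta x$. Thus $y=T(y)$, $y>0$ and $\sum_iy_i=\beta$. We assume that $\delta\triangleq(\Delta+1)/M$ is small. The symbol $o(1)$ refers to $\delta\to0$, uniformly in $\G$ and $\beta$. Note that $\delta\to0$ forces $M\to\infty$.

Call an equilibrium \emph{diffuse} if $\max_iy_i\le2$, and \emph{condensed} otherwise. The idea is that a condensed phase, once it has appeared, never goes away, while the diffuse phase survives until $\beta\approx M/(e\Delta)$. Two condensed phases exist from $\beta\approx\frac12\log M$ onward. The constant $2/e$ comes from comparing these two values.

\begin{lemma}\label{lem:structure}
Let $y$ be a semistable equilibrium. If it is diffuse, then $\max_iy_i\le1+o(1)$. If it is condensed, then $1/\beta=o(1)$, and there is a vertex $h$ such that
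\[y_h\ge\beta/3,\qquad y_j\le2\ \text{ for }j\ne h,\qquad Z(y)\ge\beta M/10,\qquad\beta\ge\min\Big\{\tfrac12\log M,\ 2\log\frac{M}{\deg(h)}\Big\}.\]
\end{lemma}

\begin{lemma}\label{lem:diffuse}
Fix $\eta\in(0,1)$ and let $\delta$ be small in terms of $\eta$. If $\beta\le\log M$ and $\beta\Delta\le(1-\eta)M/e$, then there is exactly one diffuse semistable equilibrium, and it is stable.
\end{lemma}

\begin{lemma}\label{lem:persist}
If there is a condensed semistable equilibrium at $\beta$, then there is a condensed phase at every $\beta'>\beta$.
\end{lemma}

Let $\beta_c$ be the infimum of the values $\beta$ that have a condensed semistable equilibrium. By Lemma \ref{lem:large}, $\beta_c\le\beta^*$.

\begin{lemma}\label{lem:location}
We have $\hat\beta\le\beta_c\le(1+o(1))\hat\beta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:single}]
The degree bound gives $\delta\to0$ as $M\to\infty$. Since $\beta^*=(\frac12+o(1))\log M$, Lemma \ref{lem:diffuse} applies to all $0<\beta\le\beta^*$, with $\eta$ depending only on $\epsilon$.

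For $0<\beta<\beta_c$, the diffuse stable equilibrium is the only semistable one, so Theorem \ref{thm:main}(b) applies. For $\beta\le0$, fast mixing is shown in Section \ref{sec:repel}. For $\beta_c<\beta\le\beta^*$ there is a diffuse phase, and also a condensed phase by Lemma \ref{lem:persist}. For $\beta\ge\beta^*$ there are two phases by Lemma \ref{lem:large}. In both ranges Theorem \ref{thm:main}(a) applies. Lemma \ref{lem:location} gives the bounds on $\beta_c$.
\end{proof}

We will use the following estimate. If $y_j\le2$ for all $j\ne h$, then $Z\ge e^{2y_h}$ gives
\begin{equation}\label{eq:small}
m_j(y)\le e^{2-y_h}+\frac{e^4(\deg(j)+1)}{Z(y)}\qquad\text{for }j\ne h.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:reentrant}]
Fix $a\in(2/e,2/e+\epsilon)$. For large $k$, let $M=3k-2$ and $\Delta=\lfloor aM/\log M\rfloor$. Take a star with center $o$ and $\Delta$ edges, and subdivide one edge until the tree has $k$ vertices. Every vertex other than $o$ has degree at most $2$. Set
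\[\beta_1=3\log\log M,\qquad\beta_2=r\log M,\qquad\text{where }\frac1{ea}<r<\frac12\text{ is fixed}.\]
By Lemma \ref{lem:location}, $\beta_c=(2+o(1))\log\log M<\beta_1$. Lemmas \ref{lem:diffuse} and \ref{lem:persist} then give two phases at $\beta_1$, so mixing is slow there.

Now let $\beta=\beta_2$. Suppose that $y$ is a diffuse equilibrium. Since $e^t\le1+14t$ on $[0,4]$,
\[Z(y)\le M+28\sum_i(\deg(i)+1)y_i\le M+28\big(2(\Delta+1)+3\beta\big)=(1+o(1))M.\]
The equation $y_o=\beta m_o(y)$ gives $1/e\ge y_oe^{-y_o}\ge\beta\Delta/Z(y)=ra-o(1)$, contrary to the choice of $r$. So there is no diffuse equilibrium.

As $r<1/2$, the last inequality of Lemma \ref{lem:structure} rules out $h\ne o$. Every semistable equilibrium thus lies in the convex set
\[K=\{y:\beta/3\le y_o\le\beta,\ \ 0\le y_j\le2\text{ for }j\ne o\}.\]
On $K$ we have $Z\ge2\Delta e^{y_o}$. For some $c>0$, it follows that
\[\P(N_o\ne1)\le\frac{e^{2y_o}+e^4M}{2\Delta e^{y_o}}\le M^{-c},\]
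and, by \eqref{eq:small}, that $m_j\le M^{-c}$ for $j\ne o$. The largest eigenvalue of a positive semidefinite block matrix is at most the sum of those of its diagonal blocks. So \eqref{eq:Gamma} yields
\[\lambda\le\Gamma_{oo}+4\max_{j\ne o}m_j\le5M^{-c}.\]
Hence $\beta\lambda<1/2$ on $K$, and $T$ is $\frac12$-Lipschitz there. It follows that $K$ contains at most one equilibrium, and that any such equilibrium is stable. Since a phase exists, Theorem \ref{thm:main}(b) applies at $\beta_2$.
\end{proof}

The proofs of the four lemmas follow.

\begin{proof}[Proof of Lemma \ref{lem:structure}]
We may assume that $y_i>1$ for some $i$. Then $1<\beta m_i\le\beta e^{2\beta}\delta$, so $1/\beta=o(1)$. Semistability and \eqref{eq:Gamma} give
\[y_j(1-2y_j/\beta)\le\beta\Gamma_{jj}\le1\qquad\text{for all }j.\]
If $y_j\le\beta/4$, this implies $y_j\le2$, and then $y_j\le1+8/\beta$. If $y_j>\beta/4$, it implies $y_j\ge\beta/2-2\ge\beta/3$. This proves the diffuse case.

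In the condensed case, let $y_h\ge\beta/3$. Then $\E N_h\ge2/3$ and $\operatorname{Var}N_h=2\Gamma_{hh}\le2/\beta$, so $\P(N_h=0)\le5/\beta$. At least $M/2$ terms of $Z$ do not involve $h$, and each of them is at least $1$. Hence $Z\ge\beta M/10$. For $j\ne h$ we have $\mu_y(h,j)^2\le\mu_y(h,h)\mu_y(j,j)\le5/\beta$. Thus $m_j\le\sqrt{5/\beta}+5/\beta<1/4$, which forces $y_j\le2$.

Finally, let $a\in\{1,2\}$ be an integer nearest to $\E N_h$. By Chebyshev's inequality, $\P(N_h\ne a)\le8/\beta\le1/2$. If $a=2$, then $Z\le2e^{2y_h}\le2e^{2\beta}$. If $a=1$, then $y_h=\frac\beta2\E N_h\le\beta/2+4$, and so $Z\le4\deg(h)e^{\beta/2+6}$. Since $Z\ge\beta M/10$ and $\beta$ is large, we get $e^{2\beta}\ge M$ or $\deg(h)e^{\beta/2}\ge M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:diffuse}]
Let $K=\{y:0\le y_i\le1+\eta,\ \sum_iy_i=\beta\}$. It is nonempty because $k\ge\sqrt M\ge\beta$. By Lemma \ref{lem:structure}, it contains every diffuse semistable equilibrium. On $K$ we have $Z\ge M$ and $e^{y_j}\le1+4y_j$, so
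\[\beta m_i\le\beta e^{1+\eta}\,\frac{\Delta+1+4\beta}{M}\le e^\eta(1-\eta)+o(1).\]
The matrix $\mu_y$ has Frobenius norm at most $e^4/\sqrt M$. By \eqref{eq:Gamma}, we therefore also have $\beta\lambda\le e^\eta(1-\eta)+o(1)$. As $e^\eta(1-\eta)<1$, the map $T$ is a contraction of $K$ into itself. Its unique fixed point is diffuse and stable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:persist}]
By iteration, it suffices to treat $\beta'\in(\beta,2\beta]$. Let $y^*$ be the given equilibrium, and let $h$ be as in Lemma \ref{lem:structure}. Write $y=(r,z)$, where $r=y_h$ and $z$ collects the other coordinates. Consider the box
\[K=[y_h^*,2\beta]\times[0,2]^{k-1}.\]
On $K$ we have $Z\ge e^{-4}Z(y^*)\ge e^{-4}\beta M/10$. By \eqref{eq:small}, $2\beta m_j=o(1)$ for $j\ne h$, so we may assume that $2\beta m_j\le1/16$.

Let $m'$ and $\Gamma'$ be obtained from $m$ and $\Gamma$ by deleting the index $h$. For $\alpha\in[\beta,2\beta]$, the matrix $\alpha\Gamma'$ has $\ell^\infty$ operator norm at most $1/4$, by \eqref{eq:Gamma}. So $z\mapsto\alpha m'(r,z)$ contracts the cube $[0,2]^{k-1}$ into its interior, and $\Phi_\alpha(r,\cdot)$ is strictly convex on the cube. The fixed point $z(r,\alpha)$ is smooth in $(r,\alpha)$, and it minimizes $\Phi_\alpha(r,\cdot)$ over the cube.

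Differentiating the fixed point equation gives $\partial_\alpha z=(\mathrm{Id}-\alpha\Gamma')^{-1}m'$, and hence $|\alpha\,\partial_\alpha z|_\infty\le1/12$. By \eqref{eq:Gamma} again,
\[\partial_\alpha\big[\alpha\,m_h(r,z(r,\alpha))\big]=m_h+\sum_{j\ne h}\Gamma_{hj}\,\alpha\,\partial_\alpha z_j\ge m_h-\frac{4m_h}{12}>0.\]
At $r=y_h^*$ and $\alpha=\beta$ we have $(r,z(r,\alpha))=y^*$, so $\alpha m_h=r$. It follows that $\beta'm_h>r$ at $r=y^*_h$ and $\alpha=\beta'$.

The function $\psi(r)=\Phi_{\beta'}(r,z(r,\beta'))$ has derivative $r/\beta'-m_h$. This is negative at $r=y_h^*$ and positive at $r=2\beta$. So $\Phi_{\beta'}$ attains its minimum over $K$ at an interior point. That point is a phase with $y_h>y_h^*>2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:location}]
The lower bound follows from Lemma \ref{lem:structure}, and we already know that $\beta_c\le\beta^*=(\frac12+o(1))\log M$. Fix $\eta>0$, and let $\beta=(2+\eta)\log(M/\Delta)$. Let $h$ have degree $\Delta$, and set
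\[K=\Big\{y:\sum_iy_i=\beta,\ \ y_h\ge\beta/2-1,\ \ 0\le y_j\le2\text{ for }j\ne h\Big\}.\]
On $K$ we have $Z\ge2\Delta e^{\beta/2-1}\ge\beta^2M$ for small $\delta$. Hence $\P(N_h=0)\le e^4/\beta^2$, which gives $\beta m_h>\beta/2-1$. By \eqref{eq:small}, $\beta m_j=o(1)$ for $j\ne h$. Lemma \ref{lem:invariant} now produces a condensed phase, so $\beta_c\le\beta$.
\end{proof}

\section{Repelling and Weakly Attracting Random Walks}\label{sec:repel}
For $\beta\le0$, the function $V$ is strictly convex. There is thus exactly one equilibrium, and it is stable. Theorem \ref{thm:main}(b) gives $\tmix=\Theta(n\log n)$, which proves the conjecture of \cite{GP}. To extend this to all $\beta<2$ we need one more lemma, which is proved in the appendix.

\begin{lemma}\label{lem:two}
If $0<\beta<2$, then every equilibrium is stable.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $0<\beta<2$. By Lemma \ref{lem:two}, every equilibrium is a phase. By Lemma \ref{lem:trap}, its basin of attraction is open in $\Sigma$. The basins are disjoint and cover the connected set $\Sigma$, so there is only one. Theorem \ref{thm:main}(b) applies.

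For a single edge, the point $(\frac12,\frac12)$ is an equilibrium with $\lambda=\frac12$. It is unstable when $\beta>2$. Any phase and its mirror image are then distinct, and Theorem \ref{thm:main}(a) applies.
\end{proof}

\section{Conclusion}
The mixing time of the ARW model is governed by the number of local minima of one explicit function. This gives the phase diagram on every graph, shows that it need not have a single transition, and settles the repelling case. Two questions remain. At the finitely many exceptional values with a single phase, we have proved only a subexponential upper bound, and we expect a polynomial one. We also do not know whether the number of transitions is bounded uniformly over all graphs.

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:two}]
Let $y=\beta m(y)$. The rows of $\Gamma$ sum to zero, so $\lambda\le\max_i\sum_j|\Gamma_{ij}|=2\max_i\sum_j\Gamma_{ij}^+$. We fix $i$ and show that
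\begin{equation}\label{eq:goal}
\beta\sum_j\Gamma_{ij}^+<\frac12.
\end{equation}
Let $d=\deg(i)$, $u=y_i$, and $\rho_j=e^{y_j-u}$ for $j\sim i$. Put
\[\rho=\min_{j\sim i}\rho_j,\qquad R=\sum_{j\sim i}\rho_j,\qquad q=\frac1{1+R},\qquad\ell=uq.\]
For $j\sim i$ we have $\beta\mu_y(i,i)=\ell$, $\beta\mu_y(i,j)=\ell\rho_j$ and $\beta\mu_y(j,j)=\ell\rho_j^2$. Therefore
\begin{equation}\label{eq:nbr}
y_j=u+\log\rho_j\ge\ell\rho_j(1+\rho_j).
\end{equation}
Since $\beta<2$, equations \eqref{eq:Gamma} and \eqref{eq:nbr} give
\[\beta\Gamma_{ii}<u(1+q-u),\qquad\beta\Gamma_{ij}\le\ell\rho_j\big(1-u(1+\rho)\big)\quad\text{for }j\sim i.\]
All other entries of row $i$ are negative.

\medskip\noindent\emph{Case 1: $u(1+\rho)<1$.} Using $\ell R=u(1-q)$, we get
\[\beta\sum_j\Gamma_{ij}^+<2u-u^2-u^2(1-q)(1+\rho).\]
If $R\rho\ge1$, then $(1-q)(1+\rho)\ge1$, and the right side is at most $2u-2u^2\le1/2$. If $R\rho<1$, then $\rho<1$ and $q>\rho/(1+\rho)$. Applying \eqref{eq:nbr} to a neighbor with $\rho_j=\rho$ then gives $\log(1/\rho)<u(1-\rho^2)<1-\rho$, which is impossible.

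\medskip\noindent\emph{Case 2: $u(1+\rho)\ge1$.} Now only $\Gamma_{ii}$ is positive. If $i$ is adjacent to all other vertices, then $Z\le(\sum_je^{y_j})^2$ gives $\mu_y(i,i)\le m_i^2$. Thus $\Gamma_{ii}\le m_i-m_i^2\le1/4$, and \eqref{eq:goal} holds.

Otherwise, some neighbor $j_0$ of $i$ has a neighbor other than $i$. For $j=j_0$ we may then add $\ell\rho_{j_0}e^{-u}\ge\ell e^{-2u}$ to the right side of \eqref{eq:nbr}. It suffices to derive a contradiction from the assumption $u(1+q-u)>1/2$. With $q_0=\sqrt2-1$ and $z=u-1/\sqrt2$, this assumption implies
\begin{equation}\label{eq:assume}
q>q_0+\frac{z^2}u,\qquad R<\sqrt2,\qquad u<1.71,\qquad\ell>\tfrac12-u+u^2,\qquad\ell R=u-\ell<\tfrac12.
\end{equation}

First let $d=1$. The improved form of \eqref{eq:nbr} reads
\[y_{j_0}=u+\log R\ge uR+ue^{-u}\frac R{1+R}.\]
If $R<1$, then $u(1-R)\ge\log(1/R)\ge2(1-R)/(1+R)$. This gives $\beta\ge u+y_{j_0}\ge u(1+R)\ge2$, which is false. So $1\le R<\sqrt2$ and $q\le1/2$, and the assumption forces $1/2<u<1$. Hence
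\[\log R-\frac{R-1}2\ge\frac{e^{-1/2}}4>0.15.\]
But the left side is increasing on $[1,\sqrt2]$, and is less than $0.14$ at $\sqrt2$.

Now let $d\ge2$. Averaging \eqref{eq:nbr} over the neighbors and using convexity,
\[u\ge\log\frac dR+\ell\Big(\frac Rd+\frac{R^2}{d^2}\Big)+\frac{\ell e^{-2u}}d.\]
Let $w=\ell(R/2+R^2/4)=u(1/q-q)/4$. By \eqref{eq:assume}, $w<0.43$. We claim that
\begin{equation}\label{eq:key}
u\ge\log\frac2R+w+\epsilon,\qquad\text{where }\epsilon=\begin{cases}0.033,&u\le1,\\0,&u>1.\end{cases}
\end{equation}
For $d=2$ this holds because $(\frac12-u+u^2)e^{-2u}$ is decreasing, so that $\ell e^{-2u}/2>e^{-2}/4>0.033$ when $u\le1$. For $d\ge3$ it holds because $\ell(R/d+R^2/d^2)\ge4w/d^2$ and $\log(d/2)-0.43(1-4/d^2)>0.16$.

With $u$ fixed, the sum $\log(2/R)+w$ equals $g(q)$, where
\[g(t)\triangleq\log\frac{2t}{1-t}+\frac u4\Big(\frac1t-t\Big).\]
We have $g(q_0)=\frac12\log2+u/2$. On $[q_0,1)$,
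\[g'(t)\ge4-\frac u4\Big(\frac1{q_0^2}+1\Big)\ge4-1.71u>0.\]
Combine \eqref{eq:key} with the first inequality of \eqref{eq:assume}. Since $\frac12\log2-\frac1{2\sqrt2}>-0.007$, we obtain
\[\frac z2\ge\epsilon-0.007+\Big(\frac4u-1.71\Big)z^2.\]
If $u\le0.95$, the right side is at least $0.026+2.5z^2$, which exceeds $z/2$ for every real $z$. If $0.95\le u\le1.71$, then $z>0.24$. The function $(4/u-1.71)z$ is concave in $u$ and exceeds $0.6$ at both endpoints of this interval. So the right side is at least $0.6z-0.007>z/2$. In both cases we have a contradiction, which proves \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.
\bibitem{BBL} A. D. Barbour, G. Brightwell, and M. Luczak, \emph{Convergence to equilibrium for density dependent Markov jump processes}, arXiv:2505.12926 (2025).
\bibitem{Benaim} M. Bena\"im, \emph{On gradient like properties of population games, learning models and self reinforced processes}, arXiv:1409.4091 (2014).
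\bibitem{BDFR} A. Budhiraja, P. Dupuis, M. Fischer, and K. Ramanan, \emph{Local stability of Kolmogorov forward equations for finite state nonlinear Markov processes}, Electron. J. Probab. \textbf{20} (2015).
\bibitem{Cuff} P. Cuff, J. Ding, O. Louidor, E. Lubetzky, Y. Peres, and A. Sly, \emph{Glauber dynamics for the mean-field Potts model}, J. Stat. Phys. \textbf{149} (2012), 432--477.
\bibitem{GP} J. Gaudio and Y. Polyanskiy, \emph{Attracting random walks}, Electron. J. Probab. \textbf{25} (2020), no. 73, 1--31; arXiv:1903.00427.
\bibitem{Kelley} A. Kelley, \emph{The stable, center-stable, center, center-unstable, unstable manifolds}, J. Differential Equations \textbf{3} (1967), 546--570.
\bibitem{Kurtz} T. G. Kurtz, \emph{Solutions of ordinary differential equations as limits of pure jump Markov processes}, J. Appl. Probab. \textbf{7} (1970), 49--58.
\bibitem{LLP} D. A. Levin, M. J. Luczak, and Y. Peres, \emph{Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability}, Probab. Theory Related Fields \textbf{146} (2010), 223--265.
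\bibitem{LP} D. A. Levin and Y. Peres, \emph{Markov Chains and Mixing Times}, 2nd ed., American Mathematical Society, 2017.
\bibitem{Pemantle} R. Pemantle, \emph{Nonconvergence to unstable points in urn models and stochastic approximations}, Ann. Probab. \textbf{18} (1990), 698--712.
\bibitem{Toland} J. F. Toland, \emph{Duality in nonconvex optimization}, J. Math. Anal. Appl. \textbf{66} (1978), 399--415.
\end{thebibliography}

\end{document}
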